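\documentclass[10pt]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Cyclic LRC Codes and a Direct Proof\\ of their Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tamo, Barg, Goparaju, and Calderbank showed that a coset of roots of unity
and a geometric progression starting in that coset together form the zeros of
an optimal cyclic locally recoverable code (LRC code). We give a simpler proof
of their theorem. The local parity sums of a Reed-Solomon codeword form another
codeword of the same code, so they all vanish once they vanish on an
information set. This observation replaces both the count of the zeros and the
appeal to the Singleton-like bound. The complete proof uses only division by a
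binomial and the invertibility of a Vandermonde matrix.
\end{abstract}

\section{Introduction}
Codes with locality \cite{GHSY} allow an erased symbol to be restored from a
small part of the codeword. A $k$-dimensional subspace of $\ff_q^n$ is an
$(n,k,r)$ \emph{LRC code} if each coordinate is determined by at most $r$ of
the others. Tamo and Barg \cite{TB} found LRC codes with the largest possible
distance among the subcodes of Reed-Solomon (RS) codes. With Goparaju and
Calderbank, they later described a family of such codes by prescribing the
zeros of a cyclic code \cite[Theorem III.1]{TBGC}, \cite{TBGC2}. That theorem
is the subject of this note.

The zeros in question form a union $L\cup D$ of a coset and a progression, and
the published proofs have four parts. They obtain a parity check of weight
$r+1$ from $L$, apply the BCH bound to $D$, count $L\cup D$ to find the
dimension, and quote the Singleton-like bound of \cite{GHSY} to show that the
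BCH estimate is exact. In \cite{TBGC,TBGC2} and in the generalizations
\cite{CXHF,QZF}, the parity check comes from a character sum. The shortest
proof known to us is that of Chen and Barg \cite[Sec.~I-C]{CB}, written for
one choice of $L$ and $D$. It obtains the check from the binomial that vanishes
on $L$. It keeps the other three parts, leaving to the reader the count, which
is carried out by inclusion--exclusion in \cite{CXHF}.

We replace the last two parts with a single argument of a few lines
(Lemma~\ref{lem:key}). It identifies the code, by restriction to $k+k/r$ of its
coordinates, with a direct sum of $k/r$ single-parity-check codes. The
dimension and a word of minimum weight can then be read off. The proof never
examines how $L$ and $D$ overlap beyond their one prescribed common element. It
uses no character sums, no dual code, and no general bound on LRC codes, and it
treats all choices of $L$ and $D$ at once.

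The other two lemmas are known, and are proved here for completeness.
Lemma~\ref{lem:rs} is the classical argument behind the BCH bound \cite{MS}.
Lemma~\ref{lem:local} is the binomial argument of \cite{CB}, in the form used
by Fang and Zhang \cite[Sec.~II-B]{FZ}. The conclusion of Lemma~\ref{lem:key}
also has relatives: the systematic encoding of \cite{TB}, the implied local
parity of \cite{XOR}, and the structural results that \cite{FZ} deduces from
optimality, partly by applying combinations of shifts to codewords. Our
contribution is to derive it directly from shift invariance and to obtain the
theorem from it.

As in \cite{TBGC}, an $(n,k,r)$ LRC code is \emph{optimal} when its minimum
distance is
\begin{equation}\label{eq:opt}
d=n-k-\lceil k/r\rceil+2 .
\end{equation}
The Singleton-like bound says that $d$ cannot be larger. This explains the
term, but is not used below.

\section{Reed-Solomon codes}
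Let $n\mid(q-1)$. The coordinates of a word $c\in\ff_q^n$ are indexed modulo
$n$, and $c(x)=\sum_{i=0}^{n-1}c_ix^i$. For a set $Z$ of $n$-th roots of unity,
the cyclic code with zeros $Z$ is
\[
\cC(Z)=\{c\in\ff_q^n:\ c(z)=0\text{ for all }z\in Z\}.
\]
It is linear, and it is closed under cyclic shifts because a shift by one place
multiplies $c(z)$ by $z$. The RS codes arise when $Z$ is a progression.

\begin{lemma}\label{lem:rs}
Let $\beta,\gamma$ be $n$-th roots of unity, with $\beta$ primitive. Let
$0\le w\le n$ and $Z=\{\gamma\beta^s:0\le s<w\}$. Every assignment of values to
any $n-w$ coordinates extends to exactly one word of $\cC(Z)$. In particular,
nonzero words of $\cC(Z)$ have weight at least $w+1$.
\end{lemma}

\begin{IEEEproof}
The code is defined by the equations
\[
\sum_{i=0}^{n-1}(\beta^i)^s\,\gamma^ic_i=0,\qquad 0\le s<w .
\]
In the $w$ products $\gamma^ic_i$ that remain unknown, this is a Vandermonde
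system with distinct nodes $\beta^i$, so it has a unique solution. A codeword
of weight at most $w$ agrees with the zero word in $n-w$ coordinates, and is
therefore zero.
\end{IEEEproof}

\section{Cyclic $q$-ary LRC codes}
We keep the standing assumptions of \cite{TBGC}. Namely, $r\ge1$ and
\[
n=\nu(r+1),\qquad k=\mu r
\]
for integers $1\le\mu\le\nu$. (The condition $\mu\le\nu$ is implicit there; it
says that the set $D$ below is nonempty.)

\begin{theorem}[Tamo, Barg, Goparaju, Calderbank]\label{thm:main}
Suppose that $n\mid(q-1)$ and that $\alpha\in\ff_q^*$ has order $n$. Fix
integers $0\le l\le r$ and $b\ge1$ with $\gcd(b,n)=1$, and put
\begin{align*}
L&=\{\alpha^i:\ i\equiv l \ (\mathrm{mod}\ r+1)\},\\
D&=\{\alpha^{j+sb}:\ 0\le s\le n-\mu(r+1)\},
\end{align*}
where $j$ is any integer with $\alpha^j\in L$. Then the cyclic code
$\cC=\cC(L\cup D)$ is an optimal $(n,k,r)$ LRC code.
\end{theorem}

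\smallskip
We prove two lemmas and then deduce the theorem. Let $\lambda=\alpha^{l\nu}$,
so that $\lambda^{r+1}=1$. Divide the coordinates into the groups
\[
A_i=\{i,i+\nu,\dots,i+r\nu\},\qquad 0\le i<\nu .
\]
For a word $c$, define the word $Sc\in\ff_q^n$ of its local parity sums by
\begin{equation}\label{eq:S}
(Sc)_i=c_i+\lambda c_{i+\nu}+\dots+\lambda^rc_{i+r\nu},\qquad 0\le i<n .
\end{equation}
Since $(Sc)_i=\lambda(Sc)_{i+\nu}$, the word $Sc$ vanishes on all of $A_i$ if
and only if $(Sc)_i=0$. We call this one equation the \emph{local check} on
$A_i$.

\begin{lemma}\label{lem:local}
A word $c$ lies in $\cC(L)$ if and only if $Sc=0$.
\end{lemma}

\begin{IEEEproof}
The $\nu$ elements of $L$ are the roots of $x^\nu-\lambda$, so $c\in\cC(L)$ if
and only if this binomial divides $c(x)$. The remainder of the division is
$\sum_{i=0}^{\nu-1}(Sc)_i\,x^i$.
\end{IEEEproof}

\smallskip
The next lemma is the main step. It shows that inside a suitable RS code,
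$\mu$ of the local checks imply all the others.

\begin{lemma}\label{lem:key}
Let $I=A_0\cup\dots\cup A_{\mu-1}$. Every assignment of values on $I$ that
satisfies the local checks on these $\mu$ groups extends to exactly one word
of $\cC$.
\end{lemma}

\begin{IEEEproof}
Let $\cR=\cC(D\setminus\{\alpha^j\})$. Since $\alpha^j\in L$,
Lemma~\ref{lem:local} gives
\[
\cC=\{c\in\cR:\ Sc=0\}.
\]
The zeros of $\cR$ form a progression of length $n-|I|$ whose ratio $\alpha^b$
is primitive. By Lemma~\ref{lem:rs}, the assignment has a unique extension
$c\in\cR$. By \eqref{eq:S}, $Sc$ is a linear combination of cyclic shifts of
$c$, so $Sc\in\cR$ as well. But $Sc$ vanishes on $I$, so the uniqueness in
Lemma~\ref{lem:rs} forces $Sc=0$. Hence $c\in\cC$.
\end{IEEEproof}

\smallskip
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:local}, every codeword satisfies all the local checks. Their
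coefficients are nonzero, so each symbol is determined by the other $r$ symbols
of its group.

By Lemma~\ref{lem:key}, a codeword is specified by choosing $r$ symbols freely
in each of the $\mu$ groups of $I$. Thus $\dim\cC=\mu r=k$.

Take $c_0=-\lambda$, $c_\nu=1$, and zeros elsewhere on $I$. By
Lemma~\ref{lem:key}, this extends to a nonzero codeword, whose weight is at
most $n-|I|+2$. By Lemma~\ref{lem:rs} applied to $D$, every nonzero codeword
has weight at least $|D|+1=n-|I|+2$. As $|I|=k+k/r$, we obtain \eqref{eq:opt}.
\end{IEEEproof}

\smallskip
\emph{Remark:} If locality is understood as the \emph{least} number of symbols
needed for recovery, it is still equal to $r$. Indeed, the $\nu$ elements
$\alpha^{j+sb}$ with $s=0,r+1,\dots,n-(r+1)$ are distinct and lie in $L$, so
they exhaust $L$. Hence $L\cup D$ is contained in
$Z=\{\alpha^{j+sb}:0\le s<n-r\}$, and $\cC\supseteq\cC(Z)$. By
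Lemma~\ref{lem:rs}, any $r$ coordinates of $\cC$ take all possible values, so
no symbol is a function of $r-1$ others.

\smallskip
\emph{Example:} Take $q=13$, $\alpha=2$, $(n,k,r)=(12,4,2)$, $l=j=0$, and
$b=1$. Then $\lambda=1$, and $\cR$ has the zeros $\alpha,\dots,\alpha^6$. Write
a word as an array whose columns are the groups $A_0,\dots,A_3$. The assignment
from the proof of the theorem fills the left half below, and its extension in
$\cR$ supplies the right half:
\[
\left(\begin{array}{rr|rr}
-1&0&7&7\\
 1&0&3&10\\
 0&0&3&9
\end{array}\right).
\]
As Lemma~\ref{lem:key} predicts, each of the last two columns also sums to zero
modulo $13$. The word therefore lies in $\cC$, and its weight is $d=8$.

\end{document}
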